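\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\TT}{\mathbb T}
\newcommand{\ep}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Waves that avoid every ray]{Waves that avoid every ray: geometric control over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that geometric control by measurable sets fails over the local field $K=\F((X^{-1}))$, $q$ odd. For every $\ep>0$ we construct a non-zero free Schr\"odinger wave in one space dimension whose support contains each straight ray for at most a fraction $\ep$ of the time. It follows that the analogues over $K$ of the Burq--G\'erard conjecture and of the thick set conjecture are false in dimension two, even for control sets of density arbitrarily close to one. The conjectures over $\mathbb R$ are not decided here.
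\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime power and let $K=\F((X^{-1}))$, with the absolute value $|X|=q$ and unit ball $\cO$. Let $m$ be Haar measure with $m(\cO)=1$. Write $[x]$ for the coefficient of $X$ in $x\in K$, fix a non-trivial character $\psi$ of $\F$, and put $e(x)=\psi([x])$. We study the free Schr\"odinger waves
\begin{equation}\label{e:wave}
u(t,x)=\int_K e\big(x\xi+\tfrac12t\xi^2\big)F(\xi)\,d\xi ,
\end{equation}
where $F:K\to\mathbb C$ is locally constant and compactly supported. The norm $\|u(t)\|_{L^2(K)}$ is conserved, and wave packets travel along the rays $x=x_0+\theta t$. Our question is whether the support of $u$ must contain some ray for a definite fraction of the times $t\in\cO$.

\subsection{Motivation}
For a continuous damping on a compact manifold, waves decay uniformly exactly when every geodesic meets the damped region \cite{RT,BLR}. For a damping $a\in L^\infty$, Burq and G\'erard \cite{BG} require instead a uniform lower bound on the averages of $a$ over thin tubes around geodesic segments. They proved this condition necessary and conjectured that it is sufficient. On the real two-torus, the issue is whether
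\begin{equation}\label{e:annulus}
\|f\|_{L^2}^2\le C\int a|f|^2
\end{equation}
holds uniformly for $f$ with spectrum in an annulus of small fixed width and large radius. Green, Jaye and Mitkovski \cite{GJM} left open the corresponding question in Euclidean space. Sufficiency was proved for polygonal dampings in \cite{BG}, and recently for $a\in H^{1/2}\cap L^\infty$ by Jaye and Sethi \cite{JS}.

A companion conjecture, recalled in \cite{Hankel}, asserts that the Schr\"odinger equation on $\mathbb R^n$ is observable from every \emph{thick} set, that is, every measurable set of density bounded below in all cubes of some fixed size. This is known for $n=1$ (see \cite{HWW}) and for periodic sets when $n=2$ \cite{BZ,LM}.

Local fields are a standard testing ground for such questions of Fourier analysis \cite{EOT,GLY}. Wave packets there have no tails, while the $L^4$ orthogonality of Zygmund \cite{Z}, on which the periodic results rest, is unchanged. One difference is immediate: over $K$ a wave can vanish on an open set. The meaningful test is therefore whether control sets of density \emph{close to one} suffice. For periodic waves they do (Section~\ref{s:examples}). We show that in general they do not. We know of no earlier work on these two conjectures over $K$.

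\subsection{Results}
Our main result is the following.

\begin{thm}\label{T:main}
For every $\ep>0$ there is a non-zero wave \eqref{e:wave} with these properties.
\begin{enumerate}
\item[(a)] For all $x_0,\theta\in K$,
\[
m\{t\in\cO:\ u(t,x_0+\theta t)\neq0\}\le\ep .
\]
\item[(b)] There is a finite union of balls $T\subset\cO$ with $m(T)\ge1-\ep$ such that, for $t\in T$, the set $\supp u(t,\cdot)$ has density at most $\ep$ in every ball of radius at least $\ep$.
\end{enumerate}
\end{thm}

Give $K^2$ the maximum norm, and let $\Lambda=X\F[X]$. This lattice is self-dual, and $K=\Lambda\oplus\cO$. Define the torus $\TT^2=K^2/\Lambda^2$ and the annuli
\[
\mathcal A(\lambda,\delta)=\{\xi\in K^2:\ |\xi|=|\lambda|,\ |\xi_1^2+\xi_2^2-\lambda^2|\le\delta|\lambda|\}.
\]
The first corollary refutes \eqref{e:annulus} over $K$ for every width.

\begin{cor}\label{C:BG}
For every $\ep>0$ there is a closed set $E\subset\TT^2$ such that
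\[
m\{s\in\cO:\ x+s\theta\in E\}\ge1-\ep\qquad\text{for all }x\in\TT^2,\ \theta\in K^2,\ |\theta|=1,
\]
and such that, for every $\delta>0$ and for arbitrarily large $|\lambda|$, some non-zero trigonometric polynomial with spectrum in $\mathcal A(\lambda,\delta)$ vanishes on $E$.
\end{cor}

Let $U(t)$ be the Fourier multiplier $e(\frac12t(\xi_1^2+\xi_2^2))$ on $L^2(K^2)$.

\begin{cor}\label{C:thick}
For every $\gamma<1$ there is a closed set $E\subset K^2$, of measure at least $\gamma$ in every unit square, for which no constants $C,T_0$ satisfy
\[
\|f\|_{L^2}^2\le C\int_{|t|\le T_0}\int_E|U(t)f|^2\,dx\,dt\qquad\text{for all }f\in L^2(K^2).
\]
\end{cor}

\begin{rem}
We do not settle either conjecture over $\mathbb R$. The construction uses finite additive subgroups of $K^2$, which have no real counterpart. It does show that a proof of either conjecture, even for sets of density near one, must use a property of $\mathbb R$ that $K$ lacks. In particular, arguments using only wave packet geometry and orthogonality, which are valid over $K$, cannot suffice.
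\end{rem}

\begin{rem}
The wave is a sum of packets indexed by a finite group, and its values are combinations of Gauss sums. These vanish on most of each unit ball when a certain symmetric form is very degenerate. That event is rare, but we can make a fresh attempt at it during any chosen ball of times without disturbing the other times. We repeat until almost all times have succeeded.

Several ingredients have precedents. Changing projections only in prescribed directions is the idea of Falconer's theorem \cite{F}. Additive Kakeya sets over $\F[[t]]$, analysed by a rank Markov chain, are due to Dummit and Hablicsek \cite{DH}. The relation between Gauss sum states and classical trajectories, and its failure for other states, is familiar in quantum information \cite{G,HWVE}.
\end{rem}

Sections~\ref{s:packets} and~\ref{s:extension} prepare the construction, and Section~\ref{s:proof} proves the theorem. Section~\ref{s:examples} gives examples and consequences for weighted estimates. The corollaries are proved in Section~\ref{s:obs}. The proofs use no results from the papers cited.

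\section{Wave packets and Gauss sums}\label{s:packets}

Radii of balls are powers of $q$. A ball in $K$ has measure equal to its radius, and two balls are nested or disjoint. Linear algebra is always over $\F$. We use the following fact repeatedly.

\begin{lemma}\label{l:uniform}
Let $\Xi\subset K$ be a finite subspace whose non-zero elements satisfy $|\eta|>1/\rho$. If $s$ is uniformly distributed in a ball of radius $\rho$, then the functional $\eta\mapsto[\eta s]$ is uniformly distributed in $\Xi^*$.
\end{lemma}

\begin{proof}
We may centre the ball at $0$, so that the map to $\Xi^*$ is linear. It is onto, because for each $\eta\ne0$ the point $s=X/\eta$ lies in the ball and has $[\eta s]=1$.
\end{proof}

For $z=(a_z,\eta_z)\in K^2$ put $\pi_tz=a_z+t\eta_z$, and define the alternating form
\begin{equation}\label{e:omega}
\omega(z,z')=[a_z\eta_{z'}-a_{z'}\eta_z]=[\eta_{z'}\pi_tz]-[\eta_z\pi_tz'].
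\end{equation}
Taking $F(\xi)=e(a_z\xi-\frac12a_z\eta_z)1_\cO(\xi-\eta_z)$ in \eqref{e:wave} gives, for $t\in\cO$, the packet
\[
\phi_z(t,x)=e\big(\eta_zx+\tfrac12\eta_z\pi_tz\big)\,1_\cO(x+\pi_tz).
\]
Packets whose labels are distinct modulo $\cO^2$ are orthonormal in $L^2(K)$. Set
\[
J_z=\{t\in\cO:\ \pi_tz\in\cO\}.
\]
If $z\in\cO^2$, then $J_z=\cO$. Otherwise, either $J_z$ is empty, or $|\eta_z|>1$ and $J_z$ is a ball of radius $1/|\eta_z|$, which $t\mapsto\pi_tz$ maps affinely onto $\cO$.

\subsection{The coefficients}
Fix $d\ge1$, and identify $Y=(\F^4)^d$ with the span of the vectors $(X^i,0)$, $1\le i\le4d$. With $\mathbf e_1,\dots,\mathbf e_4$ the basis of $\F^4$, let $c:Y\to\mathbb C$ be the $d$-th tensor power of $\sum_{i=1}^4(-1)^i\delta_{\mathbf e_i}$.

There are $q^{10d}$ block diagonal symmetric bilinear forms on $Y$. Assign them bijectively to the balls of radius $q^{-10d}$ in $\cO$, and let $Q_t$ be the form assigned to the ball containing $t$. Fourier inversion on $Y$ gives
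\begin{equation}\label{e:expand}
c(y)=\sum_{\kappa\in Y^*}\hat c_t(\kappa)\,\psi\big(\tfrac12Q_t(y,y)+\kappa(y)\big),
\end{equation}
where $\hat c_t(\kappa)=(\#Y)^{-1}\sum_y c(y)\psi(-\frac12Q_t(y,y)-\kappa(y))$.

\begin{lemma}\label{l:coeff}
For all $y_0\in Y$ and $\sigma\in Y^*$,
\[
m\{t\in\cO:\ \hat c_t(-\sigma-Q_t(y_0,\cdot))\ne0\}\le(1-q^{-2})^d .
\]
\end{lemma}

\begin{proof}
The coefficient is a product over the blocks, and the blocks of $Q_t$ are independent and uniform. So let $d=1$. The coefficient is then a multiple of $\sum_i(-1)^i\psi(\varphi_i)$, where
\[
\varphi_i-\varphi_j=\sigma(\mathbf e_i-\mathbf e_j)+Q_t(\mathbf e_i-\mathbf e_j,\,y_0-p_{ij}),\qquad p_{ij}=\tfrac12(\mathbf e_i+\mathbf e_j).
\]
After exchanging $\mathbf e_2$ and $\mathbf e_4$ if necessary, we have $y_0\notin\{p_{12},p_{34}\}$. The symmetric products
\[
(\mathbf e_1-\mathbf e_2)(y_0-p_{12}),\qquad(\mathbf e_3-\mathbf e_4)(y_0-p_{34})
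\]
are then non-zero. If they were proportional, unique factorization would put both $y_0-p_{12}$ and $y_0-p_{34}$ in the span of $\mathbf e_1-\mathbf e_2$ and $\mathbf e_3-\mathbf e_4$. But $p_{12}-p_{34}$ is not in that span. Hence, with probability $q^{-2}$, we have $\varphi_1=\varphi_2$ and $\varphi_3=\varphi_4$, and the sum vanishes.
\end{proof}

\subsection{Arrays}
An \emph{array} is a finite subspace $G\subset K^2$ such that
\[
Y\subset G,\qquad \omega|_{G\times G}=0,\qquad G\cap\cO^2=\{0\},
\]
together with a linear projection $y:G\to Y$. An \emph{extension} of $G$ is a larger array whose projection extends $y$. The space $Y$ itself is an array. We write $\|G\|=\max_{g\in G}|g|$, and associate with $G$ the non-zero wave
\[
u_G=\sum_{g\in G}c(y(g))\,\phi_g .
\]
By \eqref{e:omega}, the bilinear form
\[
A_t(g,g')=[\eta_g\pi_tg']+Q_t(y(g),y(g'))
\]
is symmetric on $G$. For $t\in\cO$, let
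\[
V_t=\{v\in G:\ \pi_tv\in\cO\},\qquad R_t=\{v\in V_t:\ A_t(v,V_t)=0\}
\]
be the \emph{fibre} and its \emph{radical}. A non-zero $v\in V_t$ has $|\eta_v|>1$, since otherwise $v\in\cO^2$. For $s\in\cO$ and $\kappa\in Y^*$, define the functional
\[
\ell_{s,\kappa}(v)=[\eta_vs]+\kappa(y(v)).
\]

\begin{lemma}\label{l:support}
Suppose $t\in\cO$ and $u_G(t,x)\ne0$. Then $s=x+\pi_tg\in\cO$ for some $g\in G$. For each such $g$ there is $\kappa\in Y^*$ with
\[
\ell_{s,\kappa}|_{R_t}=0\qquad\text{and}\qquad\hat c_t\big(\kappa-Q_t(y(g),\cdot)\big)\ne0 .
\]
\end{lemma}

\begin{proof}
The first claim is clear, and the packets that are non-zero at $(t,x)$ are then the $\phi_{g+v}$ with $v\in V_t$. By \eqref{e:expand}, there is $\kappa_0$ with $\hat c_t(\kappa_0)\ne0$ and
\[
\sum_{v\in V_t}\psi\big([\eta_{g+v}x]+\tfrac12A_t(g+v,g+v)+\kappa_0(y(g+v))\big)\ne0 .
\]
Up to a constant, the phase equals $\frac12A_t(v,v)+\ell_{s,\kappa}(v)$, where $\kappa=\kappa_0+Q_t(y(g),\cdot)$. Summing first over cosets of $R_t$, we see that the sum is zero unless $\ell_{s,\kappa}$ vanishes on $R_t$.
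\end{proof}

We say that a pair $(h,\kappa)\in K^2\times Y^*$ \emph{survives} at $t\in J_h$ if $\ell_{\pi_th,\kappa}$ vanishes on $R_t$. We call the pair \emph{admissible} for $G$ if either
\begin{enumerate}
\item[(i)] $h\in\cO^2$ and $\omega(h,\cdot)|_Y+\kappa\ne0$, or
\item[(ii)] $h\notin G+\cO^2$.
\end{enumerate}
A pair admissible for an extension of $G$ is admissible for $G$. Our aim is to build an array for which admissible pairs rarely survive.

\section{Extending an array over a ball of times}\label{s:extension}

Define transition probabilities on the non-negative integers by
\[
P(r,r+1)=q^{-r-1},\qquad P(r,r)=q^{-r}-q^{-r-1},\qquad P(r,r-1)=1-q^{-r}.
\]
We begin with a classical computation; compare \cite{M}.

\begin{lemma}\label{l:border}
Let $A$ be a symmetric form on a finite space $V$, with radical $R$ of dimension $r$. Extend it to $W=V\oplus\F w$ by choosing $\beta=A(\cdot,w)$ uniformly in $W^*$. The new radical $R'$ has dimension $r'$ with probability $P(r,r')$. If $r'=r+1$, then $R'=R\oplus\F(w-v_0)$, and conditionally on this event $v_0$ is uniform in $V/R$.
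\end{lemma}

\begin{proof}
If $\beta|_R\ne0$, then $R'=R\cap\ker\beta$. Otherwise, which has probability $q^{-r}$, we have $\beta|_V=A(\cdot,v_0)$ with $v_0$ uniform in $V/R$. Then $R'=R\oplus\F(w-v_0)$ if $\beta(w)=A(v_0,v_0)$, and $R'=R$ if not.
\end{proof}

Call a ball $I\subset\cO$ \emph{steady} for $G$ if $Q_t$, $V_t$ and $A_t|_{V_t}$ are constant on $I$. The next lemma realizes one step of the chain $P$ inside a steady ball and changes no fibre elsewhere. Primes refer to the extension $G'$.

\begin{lemma}\label{l:step}
Let $I$ be steady for $G$, with radical $R$ of dimension $r$. Let $0<\delta<1$ and $H\ge1$. There is an extension $G'$ whose elements outside $G$ have $|\eta|>H$, and there are finitely many disjoint balls in $I$, called its \emph{children}, with the following properties.
\begin{enumerate}
\item The children are steady for $G'$ and have total measure at least $(1-\delta)m(I)$. For $t\in\cO\setminus I$ we have $V'_t=V_t$.
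\item The children with $\dim R'_t=r'$ have total measure at most $(1+\delta)P(r,r')m(I)$. On those with $r'=r+1$, we have $R\subset R'_t$.
\item Let $(h,\kappa)$ be admissible for $G'$, with $I\subset J_h$. On each child it survives for $G'$ everywhere or nowhere. The children with $r'=r+1$ on which it survives have total measure at most $(1+\delta)q^{-1}P(r,r+1)m(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a single pass, which treats a small part of $I$, and then iterate it. Let $V$ be the fibre on $I$ and let $\rho=m(I)$.

\emph{Step 1: new generators.} Choose $N$ so large that
\begin{equation}\label{e:N}
q^N\rho>\max(\|G\|,H),\qquad \nu:=\frac{\#(G/V)}{q^N\rho}\le\frac\delta8 .
\end{equation}
Choose an integer $L$ with $\mu:=L\nu\in[\delta/8,\delta/4]$. For $N\le n<N+L$, let the $a_n$ be independent and uniform in the balls $-X^nI$.

Successively choose $z_n\in(a_n,X^n)+\cO^2$ to be $\omega$-orthogonal to $G$ and to the earlier $z_j$. This is possible because, for any finite subspace $S$ with $S\cap\cO^2=\{0\}$, the map $o\mapsto\omega(o,\cdot)|_S$ takes $\cO^2$ onto $S^*$. Let $G_1$ be the span of $G$ and the $z_n$, with $y(z_n)=0$.

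Call $z$ \emph{monic of index $n$} if it is $z_n$ plus a combination of earlier $z_j$. Every element of $G_1\setminus G$ is a non-zero multiple of some $z-g$, with $z$ monic and $g\in G$. If $z$ has index $n$, then \eqref{e:N} gives
\[
|\eta_{z-g}|=q^n>H,\qquad|\pi_t(z-g)|\le q^n\rho\quad(t\in I).
\]
Thus $G_1$ is an array, and $J_{z-g}$ is a ball of radius $q^{-n}$ contained in $I$. In particular, fibres outside $I$ are unchanged.

The balls $J_{z-g}$, for $z$ monic and $g$ in a fixed set of representatives of $G/V$, will be called \emph{windows}. They cover the set of times at which the fibre grows. There are $q^{n-N}$ monic elements of index $n$, so the measures of the windows add up to exactly $\mu\rho$.

\emph{Step 2: most enlarged fibres gain one dimension.} Split $I=I_0\cup I_1\cup I_2$ according to whether the fibre gains $0$, $1$, or at least $2$ dimensions. These sets are finite unions of balls.

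Fix $t\in I$. The gain is the number of indices $n$ for which
\[
\pi_tz_n\in\cO+\pi_tG+\operatorname{span}(\pi_tz_j:\ j<n).
\]
The right side is a subgroup of the ball $\{|x|\le q^n\rho\}$. Its measure is at most $\#(G/V)q^{n-N}$, with equality if no earlier index has contributed. Modulo $\cO$, the point $\pi_tz_n$ is uniform in that ball, independently of the earlier choices. So index $n$ contributes with conditional probability at most $\nu$, and exactly $\nu$ if it would be the first. Hence $t\in I_1$ with probability at least $L\nu(1-\nu)^{L-1}\ge\mu(1-\mu)$.

By Fubini's theorem we can fix the $a_n$ so that $m(I_1)\ge\mu(1-\mu)\rho$. Since $m(I_1)+m(I_2)\le\mu\rho$, we obtain
\begin{equation}\label{e:pass}
\mu\rho\le(1+\delta)m(I_1),\qquad m(I_2)\le\tfrac\delta2m(I_1),\qquad m(I_0)\le\big(1-\tfrac\delta{16}\big)\rho .
\end{equation}

\emph{Step 3: the distribution on the windows.} Fix a monic $z$. Choose the representative $g$ uniformly, put $w=z-g$, and choose $t$ uniformly in $J_w$. Let $W=V\oplus\F w$. This space lies in the new fibre at $t$, and equals it when $t\in I_1$.

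Given $g$, the point $s=\pi_tw$ is uniform in $\cO$. By Lemma~\ref{l:uniform}, the functional
\[
\beta(v)=A_t(v,w)=[\eta_vs]+Q_t(y(v),y(w))
\]
is uniform in $W^*$. So Lemma~\ref{l:border} describes the radical of $A_t|_W$. Summing over the windows and using \eqref{e:pass}, we find that the times in $I_1$ with new radical of dimension $r'$ have measure at most
\begin{equation}\label{e:trans}
(1+\delta)P(r,r')\,m(I_1).
\end{equation}

Now let $(h,\kappa)$ be admissible for $G_1$, with $I\subset J_h$, and write $\ell=\ell_{\pi_th,\kappa}$. Condition on the radical of $W$ being $R\oplus\F(w-v_0)$. We claim that $\ell$ vanishes on it with probability at most $1/q$. By \eqref{e:omega},
\begin{equation}\label{e:ell}
\ell(v)=\omega(h,v)+\kappa(y(v))+[\eta_h\pi_tv].
\end{equation}

In case (i) the last term is zero on $W$. So $\ell$ is the restriction of the fixed functional $\chi=\omega(h,\cdot)+\kappa\circ y$, which is non-zero on $G$. If $\chi|_R\ne0$ there is nothing to prove. Otherwise, $g+v_0$ is conditionally uniform in $G/R$, so $\chi(z-g-v_0)=0$ with probability $1/q$.

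In case (ii), fix $g$. Since $I\subset J_h$, we have $|\eta_h|\le1/\rho$. By \eqref{e:N}, it follows that $\ell|_V$ is constant on $J_w$. No $v\in W$ satisfies $\eta_h-\eta_v\in\cO$, for together with $\pi_t(h-v)\in\cO$ this would give $h-v\in\cO^2$. Lemma~\ref{l:uniform} therefore shows that $[\eta_hs]$ is uniform and independent of $\beta$. By \eqref{e:ell}, the same holds for $\ell(w)$. Since $v_0$ can be chosen as a function of $\beta$, we have $\ell(w-v_0)=0$ with probability $1/q$. This proves the claim.

Thus the times in $I_1$ at which the radical grows and $(h,\kappa)$ survives have measure at most
\begin{equation}\label{e:surv}
(1+\delta)q^{-1}P(r,r+1)\,m(I_1).
\end{equation}

\emph{Step 4: iteration.} The set $I_0$ is a finite union of balls, steady for $G_1$, with the same fibre and form as before. Perform a pass on each of them in turn, always starting from the latest array. A pass changes no fibre outside its own ball, so the other balls remain steady and earlier conclusions remain valid. Repeat this on the new sets $I_0$. By \eqref{e:pass}, after finitely many passes the remaining sets $I_0$ have total measure at most $\delta\rho/2$, while the sets $I_2$ have total measure at most $\delta\rho/2$.

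Let $G'$ be the final array. Cut the union of the sets $I_1$ into balls of radius at most $\rho\|G'\|^{-2}$, and take these as the children. They are steady. Since $|\eta_h|\le1/\rho$, the functional $\ell_{\pi_th,\kappa}|_{V'_t}$ is constant on each of them. Summing \eqref{e:trans} and \eqref{e:surv} over the passes gives the bounds in (2) and (3).
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{s:proof}

We run the chain until the radical has grown many times in a row.

\begin{prop}\label{P:array}
For every $0<\delta<1$ there are an array $G$ and a finite union of balls $T\subset\cO$, with $m(T)\ge1-\delta$, such that:
\begin{enumerate}
\item for $t\in T$ we have $\#R_t\ge1/\delta$, and every non-zero $v\in R_t$ has $|\eta_v|>1/\delta$;
\item every admissible pair $(h,\kappa)$ survives on a subset of $T\cap J_h$ of measure at most $\delta\,m(J_h)$.
\end{enumerate}
\end{prop}

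\begin{proof}
Choose $k\ge1$ with $(k+3)q^{-k}\le\delta$. From every state $r\ge1$, the chain $P$ steps down with probability at least $2/3$. It therefore returns to $0$ infinitely often, and almost surely makes $2k$ consecutive upward steps at some time. Choose $n_*$ so that, starting from $0$, this happens within $n_*$ steps with probability at least $1-\delta/4$. Choose $\delta'>0$ with
\[
(1+\delta')^{n_*}\le2,\qquad n_*\delta'\le\delta/2 .
\]

We build a forest of balls. Start with the array $Y$, whose fibres are zero, and take as roots the balls of radius $q^{-10d}$ in $\cO$. In each of $n_*$ stages, apply Lemma~\ref{l:step}, with parameters $\delta'$ and $H=1/\delta$, successively to all current balls that are not retired.

Each ball $I$ so obtained has a radical $R(I)$, and a \emph{history}: the sequence of dimensions of the radicals along its line of ancestors. Retire a ball as soon as its history ends in $2k$ upward steps. Let $T$ be the union of the retired balls, and $G$ the final array. On a retired ball $I$, we have $R_t=R(I)$ for the final array too.

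By Lemma~\ref{l:step}(2), the balls with a given history have total measure at most twice the probability of that history. So the balls still unretired at the end have measure at most $\delta/2$. The times lost in passing to children have measure at most $n_*\delta'\le\delta/2$. Hence $m(T)\ge1-\delta$. Assertion (1) holds because retired balls have $\dim R(I)\ge2k$, and non-zero fibre elements lie outside $Y$.

For (2), assume $J=J_h$ is non-empty. Let $I$ be a retired ball meeting $J$, and let $I^-$ be its ancestor $k$ generations back. The radicals increase along the path from $I^-$ to $I$, and $\dim R(I^-)\ge k$. There are two cases.

\emph{The case $I^-\subset J$.} Let $I^0$ be a ball of the forest contained in $J$, whose parent, if it has one, is not contained in $J$. These balls are disjoint. Fix a continuation of the history of $I^0$ that first leads to retirement after at least $k$ further steps.

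Survival at the end implies survival after each of the last $k$ steps. Apply Lemma~\ref{l:step}(3) at those steps and Lemma~\ref{l:step}(2) at the earlier ones. The surviving times with this continuation have measure at most $2q^{-k}m(I^0)$ times the probability of the continuation. These probabilities sum to at most one. Summing also over $I^0$, this case contributes at most $2q^{-k}m(J)$.

\emph{The case $I^-\supsetneq J$.} Now $J\ne\cO$, so $\pi_th$ is uniform in $\cO$ as $t$ ranges over $J$. By Lemma~\ref{l:uniform}, the functional $\ell_{\pi_th,\kappa}$ vanishes on $R(I^-)$ for at most a fraction $q^{-k}$ of $J$.

The balls of the forest containing $J$ form a single line of descent. The ball $I$ is the last of them or one of its descendants, so $I^-$ is among the last $k+1$ of them. This case therefore contributes at most $(k+1)q^{-k}m(J)$.

The total is at most $(k+3)q^{-k}m(J)\le\delta\,m(J)$.
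\end{proof}

To prove the theorem, assume $\ep<1$. Choose $d$ with $(1-q^{-2})^d\le\ep/2$, and apply the proposition with $\delta=\ep/(2\#Y+2)$. Let $u=u_G$.

Write a given ray as $x=-\pi_tw$ with $w\in K^2$, and let $\Sigma$ be the set of $t\in T$ with $u(t,-\pi_tw)\ne0$. By Lemma~\ref{l:support}, $\Sigma$ is covered by the balls $J_h$ with $h=g-w$, $g\in G$. Moreover, at each $t\in\Sigma\cap J_h$ some pair $(h,\kappa)$ survives and satisfies
\begin{equation}\label{e:nonzero}
\hat c_t\big(\kappa-Q_t(y(g),\cdot)\big)\ne0 .
\end{equation}

If $w\notin G+\cO^2$, all these pairs are admissible. Summing Proposition~\ref{P:array}(2) over $\kappa$, and over a disjoint subfamily of the $J_h$ with the same union, gives $m(\Sigma)\le\delta\,\#Y$.

If $w\in G+\cO^2$, choose $g$ with $h=g-w\in\cO^2$, so that $J_h=\cO$. Put $\sigma=\omega(h,\cdot)|_Y$. The pairs with $\kappa\ne-\sigma$ are admissible, and contribute at most $\delta\,\#Y$. For $\kappa=-\sigma$, Lemma~\ref{l:coeff} shows that \eqref{e:nonzero} holds on a set of measure at most $\ep/2$.

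In both cases $m(\Sigma)+m(\cO\setminus T)\le\ep$. This proves (a).

For (b), let $t\in T$. It suffices to consider a ball $B$ of radius $\rho\in[\ep,1]$ that meets $\supp u(t,\cdot)$. There is then a single $g\in G$ with $x+\pi_tg\in\cO$ for all $x\in B$. Non-zero elements of $R_t$ have $|\eta|>1/\rho$. By Lemma~\ref{l:uniform}, for each $\kappa$ the functional $\ell_{x+\pi_tg,\kappa}$ vanishes on $R_t$ for a fraction $1/\#R_t\le\delta$ of the points $x\in B$. Lemma~\ref{l:support} now bounds the density of the support by $\delta\,\#Y\le\ep$. \qed

\section{Examples}\label{s:examples}

\subsection{Periodic waves}
Let $u(t,x)=\sum_{n\in\Lambda}c_ne(nx+\frac12tn^2)$ be a non-zero finite sum. Since $q$ is odd, $n_1+n_2$ and $n_1^2+n_2^2$ determine $\{n_1,n_2\}$. Zygmund's argument \cite{Z} thus gives $\|u\|_4^4\le2\|u\|_2^4$ on $\cO^2$, and
\[
\int_S|u|^2\le(2|S|)^{1/2}\|u\|_2^2
\]
for every $S\subset\cO^2$ of measure $|S|$. So any set of measure greater than $1/2$ observes periodic waves, and no periodic wave satisfies Theorem~\ref{T:main}(a) with $\ep<1/2$.

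\subsection{Constant coefficients}
If $c$ is replaced by the constant $1$, then
\[
u_G(t,0)=\sum_{v\in V_t}\psi\big(\tfrac12[\eta_v\pi_tv]\big).
\]
A Gauss sum with no linear term never vanishes. The ray $x=0$ then stays in the support at all times, whatever the array. This is why Lemma~\ref{l:coeff} is needed.

\subsection{Weighted estimates}
Consider inequalities of Mizohata--Takeuchi type,
\begin{equation}\label{e:MT}
\int_{\cO\times K}w|u|^2\le C\sup_{x_0,\theta}\Big(\int_\cO w(t,x_0+\theta t)^p\,dt\Big)^{1/p}\|u(0)\|_2^2,\qquad w\ge0 .
\end{equation}
Over $\mathbb R$, the case $p=1$ was disproved by Cairo \cite{C}. For $p\ge3/2$ the inequality holds with an arbitrarily small power loss in the frequency, by Carbery, Iliopoulou and Wang \cite{CIW}.

Over $K$, take $w$ to be the indicator of the support of the wave in Theorem~\ref{T:main}. The left side equals $\|u(0)\|_2^2$, while the supremum is at most $\ep^{1/p}$. So \eqref{e:MT} fails for every finite $p$.

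\section{From a single wave to the failure of observability}\label{s:obs}

Let $u$ be a wave from Theorem~\ref{T:main}, and put $\tilde u(t,x)=1_\cO(t)u(t,x)$. For some $D\ge1$, this function is supported in $\{|x|\le D\}$. Its frequencies $(\tau,\xi)$ satisfy $|\xi|\le D$ and $|\tau-\frac12\xi^2|\le1$.

For $b,\lambda\in K$ with $|\lambda b|>D^2$, define
\begin{equation}\label{e:f}
f(x_1,x_2)=e(\lambda x_2)\,\tilde u\Big(-\frac{x_2}{\lambda b^2},\frac{x_1}b\Big).
\end{equation}
Its frequencies are $\xi_1=\xi/b$ and $\xi_2=\lambda-\tau/(\lambda b^2)$. They have norm $|\lambda|$, and satisfy
\begin{equation}\label{e:circle}
|\xi_1^2+\xi_2^2-\lambda^2|=\Big|\frac{\xi^2-2\tau}{b^2}+\frac{\tau^2}{\lambda^2b^4}\Big|\le|b|^{-2}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{C:BG}]
For $j\ge1$, apply the theorem with $\ep_j=\ep2^{-j}q^{-3j}$. Define $f_j$ by \eqref{e:f}, with $\lambda b^2=X^j$ and $|b|\le1$ so small that $|\lambda b|>D^2$ and $D|b|\le q^j\min(\ep_j,1)$. By \eqref{e:circle}, the spectrum of $f_j$ lies in $\mathcal A(\lambda,q^{-j})$, and $|\lambda|\ge q^j$. Its support lies in the subgroup
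\[
S=\{|x_1|\le D|b|,\ |x_2|\le q^j\}.
\]

Every line $s\mapsto x+s\theta$, $|\theta|=1$, meets $\supp f_j$ in measure at most $q^j\ep_j$. If $|\theta_2|=1$, this follows from Theorem~\ref{T:main}(a). Otherwise $|\theta_1|=1$, and it follows from the width of $S$.

Fix $\alpha\in K$, transcendental over $\F(X)$, with $|\alpha|<1$. Rotate $f_j$ by the matrix with cosine $(1-\alpha^2)/(1+\alpha^2)$ and sine $2\alpha/(1+\alpha^2)$. This rotation preserves the norm and the annuli, and it takes the $x_2$-axis to a line with no non-zero point of $\Lambda^2$. After decreasing $|b|$ if necessary, the rotated group $S$ therefore meets $\Lambda^2$ only in $0$.

The periodization $\tilde f_j$ of the rotated function is then a non-zero trigonometric polynomial with spectrum in $\mathcal A(\lambda,q^{-j})$. At most $q^{2j}$ lattice translates of a unit segment meet the ball of radius $q^j$ about $0$. So each unit segment in $\TT^2$ meets $\supp\tilde f_j$ in measure at most $q^{3j}\ep_j=\ep2^{-j}$. These supports are open, and we take $E=\TT^2\setminus\bigcup_j\supp\tilde f_j$.
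\end{proof}

\begin{proof}[Proof of Corollary \ref{C:thick}]
For $j\ge1$, apply the theorem with $\ep_j=\min((1-\gamma)2^{-j},q^{-j})$, obtaining $u_j$ and $T_j$. Define $f_j$ by \eqref{e:f}, with $b=X^j$ and $|\lambda|$ large. Let
\[
F_j=\{x\in\supp f_j:\ -x_2/(\lambda b^2)\in T_j\}.
\]
This set is open. By Theorem~\ref{T:main}(b), it has density at most $\ep_j$ in each horizontal unit segment. Hence $E=K^2\setminus\bigcup_jF_j$ has measure at least $\gamma$ in every unit square.

Conservation of $\|u_j(t)\|_2$ gives $\int_E|f_j|^2\le\ep_j\|f_j\|_2^2$. By \eqref{e:circle}, we have $U(t)f_j=e(\frac12t\lambda^2)f_j$ for $|t|\le q^{2j}$. Thus, for fixed $T_0$ and all large $j$,
\[
\int_{|t|\le T_0}\int_E|U(t)f_j|^2\,dx\,dt\le T_0\,\ep_j\|f_j\|_2^2 .
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\end{document}
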